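\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alttheorem}{Theorem}
\renewcommand{\thealttheorem}{\Alph{alttheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
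\newcommand{\eqd}{\stackrel{(d)}{=}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mix}{mix}

\title{On the stationary solutions of the branching convolution equation in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random point measures on $\R^d\times\R$ whose law is unchanged when space is contracted and heights are shifted by an independent stationary field, together with Mandelbrot's star equation for random measures on $\R^d$. The field is regular but need not be Gaussian. The solution is only assumed to be stationary, with no moment, independence or mixing condition. In the boundary case, which governs the extremes of log-correlated fields, every point measure solution is a decorated Cox process directed by the critical multiplicative chaos. For the star equation, Rhodes, Sohier and Vargas conjectured the form of the ergodic solutions in each of four regimes. For our class of fields we prove their prediction in three regimes. We disprove it in the remaining one, and give a sharp moment criterion for its validity there.
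\end{abstract}

\section{Introduction}

The particles near the maximum of a branching Brownian motion \cite{ABBS,ABK} or of a branching random walk \cite{Mad} converge to a randomly shifted decorated Poisson point process with exponential intensity. Maillard and Mallein \cite{MM} gave a structural reason: these processes are the only solutions of the branching convolution equation $\mathcal E=\mathcal Z\circledast\mathcal E$, which any such limit must satisfy. Their proof reduces the equation to the smoothing transform, whose fixed points are well understood \cite{DL,ABM}. The reduction is possible because the equation places \emph{independent} copies of the unknown on different subtrees.

Log-correlated fields on $\R^d$ have no subtrees, yet they produce the same kinds of objects as branching random walks:
\begin{itemize}
\item subcritical multiplicative chaos \cite{Kah}, the limit of the additive martingale;
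\item critical chaos \cite{DRSV}, the limit of the derivative martingale;
\item atomic chaos, a stable random measure directed by a subcritical \cite{BJRV} or a critical \cite{MRV} chaos;
\item decorated Cox processes, such as the extremal process of the two-dimensional Gaussian free field \cite{BL16,BL18}.
\end{itemize}
On $\R^d$ the natural recursion contracts a \emph{single} copy of the unknown and multiplies it by an independent stationary field. This is the continuous form of Mandelbrot's star equation \cite{Man}. It does not prescribe the dependence between distant parts of a solution, and so gives no closed equation for a scalar Laplace transform. Its stationary solutions with a moment of order larger than one were determined by Allez, Rhodes and Vargas \cite{ARV} for lognormal weights, and by Rhodes, Sohier and Vargas \cite{RSV} for log-infinitely divisible ones. Such a moment rules out critical and atomic chaos. The purpose of this article is to treat arbitrary stationary solutions, both for point measures and for the star equation.

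\subsection{Point measures and stationary cascades}

Let $\mathfrak M$ be the set of measures on $\R^d\times\R$ that are finite on $K\times(h,\infty)$ for every compact $K$ and every $h\in\R$. We call the two coordinates location and height. A random measure on $\R^d$ or on $\R^d\times\R$ is \emph{stationary} if its law is invariant under translations of the location. The words \emph{ergodic} and \emph{mixing} refer to the same action.

Fix $b>1$ and a real stationary field $\omega$ on $\R^d$. We take it of the form $\omega(x)=\omega(0)\circ\vartheta_x$ for a measurable measure-preserving flow $\vartheta$, and all probability spaces are completed. For $\Lambda\in\mathfrak M$, let $\omega\circledast\Lambda$ be the image of $\Lambda$ under
\[
(x,h)\longmapsto\big(x/b,\ h+\omega(x/b)\big).
\]
The Euclidean branching convolution equation, for a random point measure $E\in\mathfrak M$, is
\begin{equation}\label{eq:E}
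E\eqd\omega\circledast E,
\end{equation}
where $\omega$ and $E$ are independent on the right. The star equation, for a random Radon measure $M$ on $\R^d$, is similarly
\begin{equation}\label{eq:M}
M\eqd\omega\star M,\qquad\text{where}\quad(\omega\star M)(A)=\int_{bA}e^{\omega(x/b)}M(\dd x).
\end{equation}
The two operations are linked by the identity
\begin{equation}\label{eq:link}
\omega\circledast(M\otimes e^{-sh}\dd h)=(s\omega\star M)\otimes e^{-sh}\dd h,\qquad s>0.
\end{equation}
Iterating either equation brings in i.i.d.\ copies $(\omega_j)_{j\ge0}$ of $\omega$, called \emph{layers}, and the cascade
\[
\Omega_n(x)=\sum_{j<n}\omega_j(b^jx),
\]
which plays the role of the branching random walk.

Let $\mix(r)$ be the supremum of $|\mathrm{Cov}(F,F')|$ over $[0,1]$-valued functions $F,F'$ of the restrictions of $\omega$ to sets $A,A'$ with $\mathrm{diam}(A)\le r^2$ and $\mathrm{dist}(A,A')\ge r$. We assume throughout that, for some $\theta>0$,
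\begin{gather}
\mix(r)\le Cr^{-\theta}\quad\text{for all }r\ge1,\tag{A1}\label{A1}\\
\E\Big(\sup_{|x|<1}e^{p|\omega(x)|}\Big)<\infty\ \ \forall p>0,\qquad
\E\Big(\sup_{|x|<\delta}|\omega(x)-\omega(0)|\Big)\le C\delta^\theta\ \ \forall\delta\le1,\tag{A2}\label{A2}\\
\P(\omega(0)\in a\Z+a')<1\quad\text{for all }a,a'\in\R.\tag{A3}\label{A3}
\end{gather}
Examples are non-degenerate Gaussian fields with a H\"older, compactly supported covariance, and Poisson sums of indicators of unit balls whose marks are non-lattice and have all exponential moments.

\paragraph{Notation conventions.}
We write $Q=[0,1)^d$, $B(x,r)$ for an open ball and $|A|$ for Lebesgue measure. We set $\cF_n=\sigma(\omega_0,\dots,\omega_{n-1})$. The positive constants $c,C$ may change from line to line and never depend on $n$.

\subsection{Multiplicative chaos and decorated Cox processes}

Put
\[
m(s)=b^d\,\E\big(e^{s\omega(0)}\big),\qquad v(s)=\frac{m'(s)}{m(s)},\qquad\alpha=\inf\{s>0:m(s)\le1\}\in(0,\infty].
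\]
The function $v$ is strictly increasing. If $\alpha<\infty$, then $m(\alpha)=1$ and $v(\alpha)\le0$. We speak of the \emph{regular case} if $v(\alpha)<0$ and of the \emph{boundary case} if $v(\alpha)=0$. Set $\ell(t)=1$ in the regular case and $\ell(t)=t$ in the boundary case. The measures
\[
W_n(\dd x)=b^{dn}\,\ell(-\Omega_n(x))\,e^{\alpha\Omega_n(x)}\,\dd x
\]
form the additive or the derivative martingale. They converge almost surely to a non-zero measure $\mu$ (Proposition~\ref{prop:chaos}), the subcritical or critical \emph{chaos}.

Let $\mathfrak P^*$ be the set of locally finite point measures on $\R$ whose largest atom is at $0$, and let $\tau_h$ denote translation by $h$. We call a random point measure \emph{standard} if it has the law of
\[
\sum_i\delta_{x_i}\otimes\tau_{h_i}D_i,
\]
where, given $(\mu,Y)$, the triples $(x_i,h_i,D_i)$ form a Poisson process with intensity
\begin{equation}\label{eq:standard}
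\mu(\dd x)\,e^{-\alpha h}\dd h\,Y(\dd D),
\end{equation}
and $Y$ is a random finite measure on $\mathfrak P^*$, independent of $\mu$.

Likewise, we call a random measure $M$ on $\R^d$ \emph{standard} if, for some random variable $Y\ge0$ independent of $\mu$,
\begin{itemize}
\item either $\alpha=1$ and $M\eqd Y\mu$;
\item or $\alpha<1$ and $M\eqd\sum_ie^{h_i}\delta_{x_i}$, where $(x_i,h_i)$ is conditionally Poisson with intensity $Y\mu(\dd x)e^{-\alpha h}\dd h$.
\end{itemize}
In the second case $M$ is an $\alpha$-stable measure directed by $Y\mu$. In all cases the conditional laws given $Y$ are stationary. Since ergodic laws are extremal among stationary laws, $Y$ can be taken deterministic whenever the standard measure is ergodic.

\subsection{Fixed points of the two equations}

Our first result is the Euclidean counterpart of the theorem of \cite{MM} in the boundary case. No independence is assumed of the solution.

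\begin{theorem}\label{thm:E}
Assume \eqref{A1}--\eqref{A3}. Equation \eqref{eq:E} has a stationary solution other than zero if and only if $\alpha<\infty$. In the boundary case, a stationary random point measure solves \eqref{eq:E} if and only if it is standard.
\end{theorem}

\begin{theorem}\label{thm:M}
Assume \eqref{A1}--\eqref{A3}. Equation \eqref{eq:M} has a stationary solution other than zero if and only if $\alpha\le1$. Suppose that $\alpha=1$, or that $\alpha<1$ and we are in the boundary case. Then a stationary random measure solves \eqref{eq:M} if and only if it is standard.
\end{theorem}

In the remaining case the analogy with trees breaks down. To treat both equations at once, write $X(A)=M(A)$ for a measure on $\R^d$. For a point measure, let $X(A)$ be the supremum of $e^h$ over its atoms $(x,h)$ with $x\in A$, with $\sup\emptyset=0$.

\begin{theorem}\label{thm:reg}
Assume \eqref{A1}--\eqref{A3} and the regular case. Consider either \eqref{eq:E}, or \eqref{eq:M} with $\alpha<1$.
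\begin{enumerate}
\item[(i)] A stationary solution is standard as soon as
\begin{equation}\label{eq:moments}
\E\big(X(Q)^p\big)<\infty\quad\text{for all }p\in(0,\alpha).
\end{equation}
For ergodic solutions this condition is also necessary. It holds for every stationary solution with a finite range of dependence.
\item[(ii)] For every $p\in(0,\alpha)$ there is a stationary mixing solution that satisfies $\E(X(Q)^p)<\infty$ and is not standard.
\end{enumerate}
\end{theorem}

Rhodes, Sohier and Vargas \cite[after Definition 22]{RSV} considered measures that solve \eqref{eq:M} for every $b>1$, with infinitely divisible $\omega$. They conjectured that $\alpha\le1$, and that every ergodic solution is standard in each of the regimes
\begin{center}
(1) $\alpha=1$, regular;\qquad(2) $\alpha=1$, boundary;\\
(3) $\alpha<1$, regular;\qquad(4) $\alpha<1$, boundary.
\end{center}
Theorem~\ref{thm:M} proves the bound on $\alpha$ and the cases (1), (2) and (4), for weights that satisfy \eqref{A1}--\eqref{A3}. These assumptions ask more of the integrability, regularity and mixing of $\omega$ than \cite{RSV} does. On the other hand, we use one value of $b$ only, and no infinite divisibility.

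Theorem~\ref{thm:reg} shows that case (3) is false for every weight in our class. There are counterexamples that solve the equation for all $b$ simultaneously, with smooth Gaussian weights (Remark~\ref{rem:allb}). Duplantier, Rhodes, Sheffield and Vargas \cite[Section 4.1]{DRSV} stated the lognormal conjecture for solutions with a finite range of dependence. For our class of weights, that hypothesis is thus superfluous in three regimes. In regime (3) it is sufficient, and it cannot be weakened to mixing.

\begin{remark}
The proofs give some information on all solutions in the regular case. Any stationary solution of \eqref{eq:E} is a decorated Cox process. Its intensity is the sum of \eqref{eq:standard} and of a mixture of terms $e^{-sh}\dd h$ with $s>\alpha$. We construct examples of these extra terms, but we do not parametrize them all.
\end{remark}

The proof of necessity has two main steps. First, we zoom in on a solution at its own typical points and use Besicovitch's differentiation theorem to identify it with $\mu$. For constant $\omega$ and $d=1$, this step reduces to the fact that an increasing self-similar process of index one with stationary increments is linear, see \cite{Ver}. Second, we show that resampling one deep layer forces the conditional intensity of a solution to be a mixture of exponentials. This is related to Liggett's theorem on independent particle systems \cite{Lig} and to its use in \cite{BL16}. Solving convolution equations by exchangeability is also a classical idea, see \cite{ARS}.

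\section{Proof of Theorems \ref{thm:E} and \ref{thm:M}}

We first construct $\mu$ and check that standard measures are solutions. Sections~\ref{sec:unique} and~\ref{sec:exp} carry out the two steps above, and Section~\ref{sec:end} combines them.

Oscillations of the cascade are controlled by
\[
O_n(x,\delta)=\sum_{j<n}\ \sup_{|z-x|<\delta b^{-n}}|\omega_j(b^jz)-\omega_j(b^jx)|.
\]
This bounds $|\Omega_i(z)-\Omega_i(x)|$ for all $i\le n$ and $z\in B(x,\delta b^{-n})$. With $o_j(\delta)=\sup_{|x|<\delta}|\omega_j(x)-\omega_j(0)|$, we have
\[
O_n(\delta):=O_n(0,\delta)=\sum_{u=1}^no_{n-u}(\delta b^{-u}).
\]
By \eqref{A2} and the Cauchy--Schwarz inequality, $\E\big(e^{s\omega_0(0)}(e^{po_0(\delta)}-1)\big)\le C\delta^{\theta/2}$ for bounded $\delta$. Multiplying over the layers gives, for all $s\in\R$ and $p,\delta>0$,
\begin{equation}\label{eq:osc}
b^{dn}\,\E\big(e^{s\Omega_n(0)+pO_n(\delta)}\big)\le Cm(s)^n.
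\end{equation}

\subsection{Theorems \ref{thm:E} and \ref{thm:M}: Sufficiency}

In this subsection $\alpha<\infty$. We construct $\mu$ by the usual truncation \cite{BK04,DRSV}, and give the details since $\omega$ is not Gaussian.

Let $\hP$ be the law under which the layers are i.i.d., each with density $b^de^{\alpha\omega(0)}$ with respect to its original law. Set $S_n=-\Omega_n(0)$. For $\cF_n$-measurable $F\ge0$,
\begin{equation}\label{eq:tilt}
b^{dn}\,\E\big(e^{\alpha\Omega_n(0)}F\big)=\hE(F).
\end{equation}
Under $\hP$, $S$ is a random walk with all exponential moments and drift $-v(\alpha)\ge0$. In the boundary case we use the following facts, see \cite{Tan} and \cite[Section 2]{AS}.

\begin{alttheorem}\label{thm:walk}
Let $S$ be a centred random walk with finite positive variance. There is a non-decreasing function $U$, zero on $(-\infty,0)$ and positive on $[0,\infty)$, such that $U(t)=\hE\,U(t+S_1)$ for $t\ge0$ and $U(t)\sim t$ as $t\to\infty$. Moreover, for $\beta,t\ge0$ and $n\ge1$,
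\[
\hP\Big(\min_{k\le n}S_k\ge-\beta,\ \beta+S_n\in[t,t+1]\Big)\le C(1+\beta)(1+t)n^{-3/2}.
\]
\end{alttheorem}

In the regular case we take instead $U(t)=\hP(t+S_k\ge0\text{ for all }k\ge0)$. In both cases $U$ is positive and harmonic on $[0,\infty)$, and $U(t)\sim\ell(t)$ at infinity. In particular $U(t+u)\le C(1+|u|)U(t)$ for $t\ge0$ and $u\in\R$.

\begin{lemma}\label{lem:ballot}
For $p,q,\delta>0$ there is $C$ such that, for all $\beta\ge0$ and $n\ge1$,
\[
\hE\Big(e^{pO_n(\delta)-q(\beta+S_n)};\ \min_{k<n}S_k\ge-\beta\Big)\le C(1+\beta)n^{-5/4}.
\]
\end{lemma}

\begin{proof}
Without the factor $e^{pO_n(\delta)}$, the expectation is at most $C(1+\beta)n^{-3/2}$. Indeed, the last step of the walk contributes a constant factor. In the boundary case we then sum the bound of Theorem~\ref{thm:walk} over integers $t$. In the regular case we use $\beta+S_{n-1}\ge0$ to decrease $q$ until $\hE e^{-qS_1}=m(\alpha+q)<1$. The lemma follows from \eqref{eq:osc} and H\"older's inequality with exponents $6$ and $6/5$.
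\end{proof}

\begin{lemma}\label{lem:max}
Let $B$ be a ball and $V_n=\sup_B\Omega_n$. Then $V_n\to-\infty$ almost surely, and $\P(\sup_nV_n>\beta)\le C(1+\beta)e^{-\alpha\beta}$ for all $\beta\ge0$.
\end{lemma}

\begin{proof}
Suppose that $V_k\le\beta$ for $k<n$ and that $V_n>y$. Then the points $x\in B$ with $\max_{k<n}\Omega_k(x)\le\beta$ and $\Omega_n(x)+O_n(x,1)>y$ fill a volume at least $cb^{-dn}$. By Markov's inequality, \eqref{eq:tilt} and Lemma~\ref{lem:ballot}, this has probability at most
\[
C\,\hE\Big(e^{\alpha S_n};\ S_n<O_n(1)-y,\ \min_{k<n}S_k\ge-\beta\Big)\le C(1+\beta)e^{\beta-(\alpha+1)y}n^{-5/4}.
\]
Here we used $e^{\alpha S_n}\le e^{(\alpha+1)(O_n(1)-y)-S_n}$ on the event considered. Summing over $n$ with $y=\beta$ gives the second claim. The first then follows from the Borel--Cantelli lemma.
\end{proof}

For $\beta\ge0$ and each $x$, the process
\[
H_n(x)=b^{dn}\,U(\beta-\Omega_n(x))\,e^{\alpha\Omega_n(x)}\,\one_{\{\max_{k\le n}\Omega_k(x)\le\beta\}}
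\]
is a martingale with mean $U(\beta)$.

\begin{lemma}\label{lem:L2}
For every ball $B$ and every $\beta\ge0$, the martingale $\int_BH_n(x)\dd x$ is bounded in $L^2$.
\end{lemma}

\begin{proof}
Given $\cF_j$ and on $\{H_j(x)>0\}$, the ratio $H_{j+1}(x)/H_j(x)$ is a function of $\omega_j(b^jx)$ with mean one and uniformly bounded fourth moment. Davydov's inequality \cite{Dav} bounds the covariance of two variables by a constant times the square root of their mixing coefficient times their $L^4$ norms. So if $|x-z|\ge b^{-k}$ and $j\ge k$, the ratios at $x$ and $z$ have conditional covariance at most $Cb^{-(j-k)\theta/2}$. Hence
\[
\E(H_n(x)H_n(z))\le C\,\E(H_k(x)H_k(z))\qquad\text{if }|x-z|\ge b^{-k}\text{ and }n\ge k.
\]
If $|x-z|<b^{1-k}$ with $k\ge1$, then $\Omega_k(z)$ is within $O_k(x,b)$ of $\Omega_k(x)$. Using \eqref{eq:tilt} and the bound $U(t)\le C(1+t)$ for $t\ge0$, we get
\[
\E(H_k(x)H_k(z))\le Cb^{dk}\,\hE\Big(e^{(\alpha+1)O_k(b)-\frac\alpha2(\beta+S_k)};\ \min_{i\le k}S_i\ge-\beta\Big)\le Cb^{dk}k^{-5/4},
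\]
where $C$ depends on $\beta$. Split $B^2$ into $\{|x-z|\ge1\}$, the shells $\{b^{-k}\le|x-z|<b^{1-k}\}$ for $1\le k<n$, and $\{|x-z|<b^{1-n}\}$. The second moment is then at most $C(1+\sum_kk^{-5/4})$.
\end{proof}

\begin{proposition}\label{prop:chaos}
Almost surely, $W_n$ converges vaguely to a non-zero Radon measure $\mu$, and the following hold.
\begin{enumerate}
\item[(a)] If $\mu_n$ is the chaos built from $(\omega_{n+j})_{j\ge0}$, then $\mu_n=\alpha\omega_n\star\mu_{n+1}$ a.s.
\item[(b)] For each $\beta\ge0$ there is a random measure $\mu^\beta$, of mean $U(\beta)\dd x$, that agrees with $\mu$ on every open set on which $\sup_k\Omega_k\le\beta$.
\item[(c)] $\E(\mu(Q)^q)<\infty$ for all $q\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By martingale convergence, $H_n(x)\dd x$ converges vaguely to a measure $\mu^\beta$. Lemma~\ref{lem:L2} gives $\int fH_n=\E(\mu^\beta(f)\mid\cF_n)$ for continuous compactly supported $f$. By a monotone class argument this holds for each bounded Borel $f$ with bounded support, so $\int fH_n\to\mu^\beta(f)$ a.s.\ for each such $f$.

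By Lemma~\ref{lem:max}, $U(\beta-\Omega_n)/\ell(-\Omega_n)\to1$ locally uniformly, and on any ball the indicator in $H_n$ equals one for all $n$ once $\beta$ is large. Thus $W_n$ converges vaguely to a measure $\mu\ge\mu^\beta$ that satisfies (b). Moreover $W_n(f)\to\mu(f)$ a.s.\ for each $f$ as above.

Let primes denote objects built from $(\omega_{j+1})_{j\ge0}$. A change of variables gives, for large $n$,
\[
W_{n+1}(f)=\int f(x/b)\,e^{\alpha\omega_0(x/b)}\,\frac{\ell(-\omega_0(x/b)-\Omega_n'(x))}{\ell(-\Omega'_n(x))}\,W_n'(\dd x).
\]
The fraction tends to one locally uniformly. Conditioning on $\omega_0$ and letting $n\to\infty$ proves (a). By (a), $\{\mu=0\}$ is a tail event for the layers. It has probability zero because $\mu\ge\mu^\beta$.

Finally, $\P(\mu(Q)>t)\le C(1+\beta)(e^{-\alpha\beta}+t^{-1})$ by (b) and Lemma~\ref{lem:max}. The choice $\beta=\alpha^{-1}\log t$ proves (c).
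\end{proof}

\begin{corollary}\label{cor:suff}
Standard point measures are stationary solutions of \eqref{eq:E}, and standard measures are stationary solutions of \eqref{eq:M}.
\end{corollary}

\begin{proof}
For $M=Y\mu$ this is Proposition~\ref{prop:chaos}(a). In the other cases, build the Poisson process on $\mu_1$, independently of $\omega_0$, and apply the map $(x,h)\mapsto(x/b,h+\omega_0(x/b))$. By \eqref{eq:link} and the mapping theorem, the image is the corresponding Poisson process built on $\mu_0$.
\end{proof}

\subsection{Necessity: uniqueness of the chaos}\label{sec:unique}

We turn the equations in law into almost sure ones. Let $(\cH_n)_{n\ge0}$ be decreasing $\sigma$-fields such that $\omega_n$ is $\cH_n$-measurable and $\cH_n$ is independent of $\cF_n$. Set
\[
\cT=\bigcap_n\cH_n,\qquad\cG=\cT\vee\sigma(\omega_j,\,j\ge0).
\]
Note that $\cT$ is independent of the layers.

A \emph{realization} is a sequence of $\cH_n$-measurable random measures $\Lambda_n\in\mathfrak M$ with $\Lambda_n=\omega_n\circledast\Lambda_{n+1}$ a.s. Realizations of the star equation are defined in the same way. A realization is \emph{stationary} if the law of $(\Lambda_n,\omega_n)_{n\ge0}$ is invariant under the shift of the index and, for each $x$, under the simultaneous translation of the $n$-th terms by $b^nx$. By Kolmogorov's extension theorem, every stationary solution has the law of the first term of a stationary realization, with $\cH_n$ generated by the terms and layers of index at least $n$.

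\begin{alttheorem}[Besicovitch, see {\cite[Chapter 2]{Mat}}]\label{thm:Bes}
Let $\eta,\xi$ be Radon measures on $\R^d$. If $\rho$ is bounded and measurable, then for $\eta$-a.e.\ $x$ the $\eta$-average of $|\rho-\rho(x)|$ over $B(x,t)$ tends to $0$ as $t\to0$. Moreover, for $r,\eps>0$,
\[
\eta\Big(\Big\{x\in Q:\sup_{t\le r}\frac{\xi(B(x,t))}{\eta(B(x,t))}\ge\eps\Big\}\Big)\le\frac{C_d}{\eps}\,\xi(Q+B(0,r)).
\]
\end{alttheorem}

\begin{proposition}\label{prop:unique}
Let $\alpha<\infty$, and let $(\nu_n)$ be a stationary realization of the star equation with weight $\alpha\omega$. Then $\nu_0=Y\mu$ a.s., where $Y$ is $\cT$-measurable.
\end{proposition}

\begin{proof}
Let $\eta_n=\nu_n+\mu_n$, and take as a version of the density $\dd\mu_n/\dd\eta_n$ the function
\[
\rho_n(x)=\limsup_{k\to\infty}\frac{\mu_n(B(x,1/k))}{\eta_n(B(x,1/k))}.
\]
We shall show that it is constant. The measures $\mu_0$ and $\eta_0$ are obtained from $\mu_n$ and $\eta_n$ by a contraction and a multiplication by the same positive function $e^{\alpha\Omega_n}$. So $\rho_0(x)=\rho_n(b^nx)$ for $\eta_0$-a.e.\ $x$. Let $\Delta_n(x,r)$ be the $\eta_n$-average of $|\rho_n-\rho_n(x)|$ over $B(x,r)$. Then, for $\eta_0$-a.e.\ $x$,
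\begin{equation}\label{eq:Delta}
\Delta_0(x,rb^{-n})\ge e^{-2\alpha O_n(x,r)}\,\Delta_n(b^nx,r).
\end{equation}

Call $n$ a \emph{regeneration time} of $x$ if $\Omega_i(x)\le\Omega_n(x)$ for all $i\ge n$. Fix $r,\eps,\beta>0$. Let $A_n$ be the set of $x$ such that $n$ is a regeneration time of $x$,
\[
\Delta_n(b^nx,r)>\eps,\qquad\text{and}\qquad\sup_{i\ge n}(\Omega_i-\Omega_n)\le\beta\ \text{ on }B(x,rb^{-n}).
\]
The restriction of $\eta_n$ to $b^nA_n$ is $\cH_n$-measurable and stationary, and its law does not depend on $n$. Let $I=\E\,\eta_0(A_0\cap Q)\in[0,\infty]$ be its intensity. We claim that $I=0$.

\emph{Step 1: the intensity $I$ is seen at arbitrarily small scales.}
Under $\hP$, the sum $O_\infty=\sum_{u\ge1}o_{u-1}(rb^{-u})$ is a.s.\ finite by \eqref{eq:osc}. Choose $L$ with $\hP(O_\infty\le L)\ge1/2$. For $k\ge1$, let $R_{n,k}$ be the set of $x$ such that $O_n(x,r)\le L$ and the set of indices
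\[
\Big\{0\le i<n:\ \Omega_i(x)=\max_{i\le l\le n}\Omega_l(x)\Big\}
\]
has exactly $k$ elements and contains $0$. If $x\in A_n$, these indices are precisely the regeneration times of $x$ before $n$. Therefore
\[
\mathcal A_k=\bigcup_{n\ge k}(A_n\cap R_{n,k})
\]
is a disjoint union. As $R_{n,k}$ is determined by $\cF_n$, independence and \eqref{eq:tilt} give
\[
\E\,\eta_0(A_n\cap R_{n,k}\cap Q)=\E\big(e^{\alpha\Omega_n(0)};\,0\in R_{n,k}\big)\,b^{dn}I=\hP(0\in R_{n,k})\,I.
\]
Now reverse the order of the first $n$ layers, as in Tanaka's decomposition \cite{Tan}. The condition on the indices becomes $\{T_k=n\}$, where $T_k$ is the $k$-th weak ascending ladder epoch of $S$, and $O_n(r)$ becomes a partial sum of $O_\infty$. Hence $\hP(0\in R_{n,k})\ge\hP(T_k=n,\,O_\infty\le L)$. Since $S$ has non-negative drift, $T_k$ is a.s.\ finite. Summing over $n$, we obtain
\begin{equation}\label{eq:lower}
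\E\,\eta_0(\mathcal A_k\cap Q)\ge I/2\qquad\text{for all }k\ge1.
\end{equation}

\emph{Step 2: dominated convergence.}
Put $\eps'=\eps e^{-2\alpha L}$. By \eqref{eq:Delta}, $\eta_0$-a.e.\ $x\in A_n\cap R_{n,k}$ satisfies $\Delta_0(x,rb^{-n})\ge\eps'$, and $n\ge k$. Since $\eta_0(Q)<\infty$, the first part of Theorem~\ref{thm:Bes} shows that $\eta_0(\mathcal A_k\cap Q)\to0$ a.s.

For such a point $x$, let $B=B(x,rb^{-n})$. We have $\Omega_i(x)\le0$ for all $i\le n$, so $\Omega_i\le L$ on $B$ for $i\le n$, and $\Omega_i\le L+\beta$ on $B$ for all $i$. By Proposition~\ref{prop:chaos}(b), $\mu=\mu^{L+\beta}$ on $B$. Consequently
\[
\eps'\le\Delta_0(x,rb^{-n})\le\frac{\mu(B)}{\eta_0(B)}+\rho_0(x)\le2\sup_{t\le r}\frac{\mu^{L+\beta}(B(x,t))}{\eta_0(B(x,t))}.
\]
The second part of Theorem~\ref{thm:Bes} gives
\[
\eta_0(\mathcal A_k\cap Q)\le\frac{2C_d}{\eps'}\,\mu^{L+\beta}(Q+B(0,r)).
\]
This bound is integrable whatever the tail of $\nu_0$, and it does not depend on $k$. By dominated convergence and \eqref{eq:lower}, $I=0$.

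\emph{Step 3: conclusion.}
Let $r,\eps,\beta$ range over the positive rationals and use Lemma~\ref{lem:max}. Almost surely, for every $n$ and for $\eta_0$-a.e.\ $x$ having $n$ as a regeneration time, $\Delta_n(b^nx,r)=0$ for all rational $r>0$. Every point has a regeneration time, again by Lemma~\ref{lem:max}, and $\eta_0\ne0$. So there is an $n$ for which $\rho_n$ is $\eta_n$-a.e.\ constant. All the $\rho_n$ are then a.e.\ equal to the same constant $\rho$, which is positive because $\mu\ne0$. Thus $\nu_n=Y\mu_n$ for all $n$, with $Y=\rho^{-1}-1$. In particular $Y$ is $\cH_n$-measurable for every $n$.
\end{proof}

\subsection{Necessity: exponential intensities}\label{sec:exp}

In this subsection $\alpha$ may be infinite. Adapting a term from \cite{AB}, we call a realization \emph{endogenous} if its first term is $\cG$-measurable.

\begin{proposition}\label{prop:exp}
Let $(\Lambda_n)$ be an endogenous realization. There are unique random measures $\nu_n$ on $\R^d\times(0,\infty)$ such that, almost surely,
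\begin{equation}\label{eq:mixture}
\Lambda_n(\dd x,\dd h)=\int_{s>0}\nu_n(\dd x,\dd s)\,e^{-sh}\,\dd h.
\end{equation}
Suppose also that, for some constant $\bar v$, a.s.\ $\limsup_n\Omega_n(x)/n\le\bar v$ for $\Lambda_0$-a.e.\ $(x,h)$. Then $\nu_0$ is carried by $\{s:v(s)\le\bar v\}$.
\end{proposition}

\begin{proof}
Let $f\ge0$ be continuous with compact support $K$. Let $Z$ be the indicator of an event of $\cG$ on which, for each $t$, $\Lambda_0(K\times(t,\infty))$ is bounded by a constant depending on $t$. By endogeny, such events can have probability arbitrarily close to one. Write $\mathbf w_n(x)=(\omega_{n+i}(b^{n+i}x))_{i\ge0}$. Define deterministic measures $\Gamma_n$ on $\R\times\R^\N$ by
\[
\Gamma_n(\Psi)=\E\Big(Z\int f(x)\,\Psi(h,\mathbf w_n(x))\,\Lambda_0(\dd x,\dd h)\Big).
\]
They all have the same $h$-marginal $\lambda$, which is finite on each half-line $(t,\infty)$. Let $\overline\Gamma_N=N^{-1}\sum_{n<N}\Gamma_n$.

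\emph{Step 1: compactness.}
Let $\psi_L(w)=|w|\one_{\{|w|>L\}}$ and
\[
J_{N,L}=\frac1N\sup_{x\in K}\sum_{j<N}\psi_L(\omega_j(b^jx)).
\]
Covering $K$ by $Cb^{dN}$ balls of radius $b^{-N}$ gives, for every $p>0$,
\[
\E\big(e^{pNJ_{N,L}}\big)\le Cb^{dN}\Big(\E\sup_{|x|<1}e^{p\psi_L(\omega(x))}\Big)^N,
\]
with $C$ depending only on $K$. The last expectation tends to $1$ as $L\to\infty$. By Jensen's inequality, and since $p$ is arbitrary,
\begin{equation}\label{eq:UI}
\lim_{L\to\infty}\sup_N\E(J_{N,L})=0.
\end{equation}
So on each set $\{h>t\}$, every coordinate $w_i$ is uniformly integrable under the measures $\overline\Gamma_N$. Along a subsequence, $\overline\Gamma_N(\Psi)\to\Gamma(\Psi)$ for all bounded continuous $\Psi$ vanishing for large $|h|$, where $\Gamma$ is a measure with $h$-marginal $\lambda$.

\emph{Step 2: resampling a layer.}
Let $P$ be the law of $\omega(0)$. On triples $(h,\mathbf w,w')$, let $\iota_i$ be the involution that exchanges $w_i$ with $w'$ and replaces $h$ by $h-w_i+w'$. We claim that $\iota_i$ preserves $\Gamma\otimes P$.

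Put $j=n+i$ and let $\omega'$ be an independent copy of $\omega$. Both $Z$ and $\Lambda_0$ are measurable with respect to $\cF_{j+1}\vee\cH_{j+1}$. Let $Z'$ and $\Lambda_0'$ be obtained from them by replacing $\omega_j$ with $\omega'$. Then $\Lambda_0'$ is the image of $\Lambda_0$ under
\[
(x,h)\mapsto\big(x,\ h-\omega_j(b^jx)+\omega'(b^jx)\big).
\]
Let $\Psi$ be bounded and continuous, and vanish when $|h|+|w_i|+|w'|$ is large. Since $\omega_j$ and $\omega'$ play symmetric roles,
\[
\E\Big(ZZ'\int f(x)\,(\Psi-\Psi\circ\iota_i)\big(h,\mathbf w_n(x),\omega'(b^jx)\big)\,\Lambda_0(\dd x,\dd h)\Big)=0.
\]
The inner integral is uniformly bounded on $\{Z=1\}$. As $Z$ is $\cG$-measurable,
\[
\E|Z-Z'|\le2\,\E\big|Z-\E(Z\mid\cF_j\vee\cT)\big|\longrightarrow0\qquad(n\to\infty).
\]
We may thus replace $ZZ'$ by $Z$ at a cost $o(1)$, and then integrate out $\omega'$. This gives $(\Gamma_n\otimes P)(\Psi-\Psi\circ\iota_i)\to0$, which proves the claim.

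\emph{Step 3: identification of $\Gamma$.}
For $i\ne l$, the map $\iota_i\iota_l\iota_i$ exchanges $w_i$ with $w_l$ and fixes all other coordinates. So under $\Gamma$, conditionally on $h$, the sequence $\mathbf w$ is exchangeable. By de Finetti's theorem its empirical measure has a limit $\Theta$. Disintegrating with respect to $\Theta$ writes $\Gamma$ as a mixture of measures $\lambda_\Theta\otimes\Theta^{\otimes\N}$, where $\lambda_\Theta\ne0$ is finite on each $(t,\infty)$.

The map $\iota_0$ does not change $\Theta$. Hence it preserves $\lambda_\Theta(\dd h)\Theta(\dd w)P(\dd w')$ for a.e.\ $\Theta$. In the variable $g=h-w$, this reads
\[
\lambda_\Theta(w+\dd g)\,\Theta(\dd w)P(\dd w')=\lambda_\Theta(w'+\dd g)\,P(\dd w)\Theta(\dd w').
\]
Comparing null sets shows that $\Theta$ has a positive density $q$ with respect to $P$. It follows that $q(w)\lambda_\Theta(w+\cdot)$ is the same measure for $P$-a.e.\ $w$. The set of $t$ for which $\lambda_\Theta(t+\cdot)$ is proportional to $\lambda_\Theta$ is a closed subgroup of $\R$. It contains $w-w'$ for $P\otimes P$-a.e.\ $(w,w')$, so it equals $\R$ by \eqref{A3}. Thus $\lambda_\Theta$ is a multiple of $e^{-sh}\dd h$, necessarily with $s>0$, and $q(w)$ is proportional to $e^{sw}$. Write $P_s$ for this exponential tilt of $P$; its mean is $v(s)$. We have shown that, for some measure $\pi$ on $(0,\infty)$,
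\begin{equation}\label{eq:Gamma}
\Gamma=\int\pi(\dd s)\,\big(e^{-sh}\dd h\big)\otimes P_s^{\otimes\N}.
\end{equation}

\emph{Step 4: conclusion.}
Let $F(t)=\int f(x)\one_{\{h>t\}}\Lambda_0(\dd x,\dd h)$. By \eqref{eq:Gamma}, $t\mapsto\E(ZF(t))=\lambda((t,\infty))$ is completely monotone, that is, its iterated finite differences alternate in sign. The function $F$ is $\cG$-measurable and right-continuous, and $Z$ may be replaced by the indicator of any smaller event of $\cG$. So $F$ itself is a.s.\ completely monotone on $\R$, simultaneously for all $f$ by density. Bernstein's theorem represents it uniquely as a mixture of functions $e^{-st}$, with $s>0$ since $F(+\infty)=0$. By uniqueness the mixing measure is additive in $f$, which gives \eqref{eq:mixture} for $n=0$. By \eqref{eq:link}, \eqref{eq:mixture} holds for every $n$, with
\begin{equation}\label{eq:nu}
\nu_n(\dd x,\dd s)=e^{s\omega_n(x)}\,\nu_{n+1}(b\,\dd x,\dd s).
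\end{equation}

For the last assertion, restrict all the $\nu_n$ to $\{v(s)>\bar v\}$. By \eqref{eq:nu} this defines another endogenous realization, to which we apply Steps 1 to 3. Its measure $\pi$ is carried by $\{v(s)>\bar v\}$, by uniqueness of Laplace transforms. For $\varphi\ge0$ continuous with compact support, uniform integrability gives, along the subsequence,
\[
\int\varphi(h)w_0\,\dd\Gamma=\lim_N\E\Big(Z\int f(x)\varphi(h)\frac{\Omega_N(x)}N\,\Lambda_0(\dd x,\dd h)\Big)\le\bar v\int\varphi\,\dd\lambda.
\]
The inequality follows from the bound $\Omega_N/N\le\min(\Omega_N/N,L)+J_{N,L}$ on $K$, Fatou's lemma and \eqref{eq:UI}. By \eqref{eq:Gamma}, it says that
\[
\iint(v(s)-\bar v)\,\varphi(h)e^{-sh}\,\dd h\,\pi(\dd s)\le0.
\]
So $\pi=0$. As $Z$ and $f$ are arbitrary, the restricted realization vanishes.
\end{proof}

Next we use stationarity to exclude the exponents $s<\alpha$. We need two lemmas.

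\begin{lemma}\label{lem:UI}
Let $\zeta$ be a finite measure with $\zeta(B(x,r))\le Cr^\kappa$ for all $x$ and $r$, where $0<\kappa\le d$. Let $s\ge0$ satisfy
\begin{equation}\label{eq:subcritical}
sv(s)-\log m(s)<(\kappa-d)\log b.
\end{equation}
Then the martingale $b^{dn}m(s)^{-n}\int e^{s\Omega_n}\dd\zeta$ is uniformly integrable.
\end{lemma}

\begin{proof}
The weight $\bar\omega=s\omega-\log(b^{\kappa-d}m(s))$ satisfies $b^\kappa\E e^{\bar\omega(0)}=1$, and \eqref{eq:subcritical} says that $\E(\bar\omega(0)e^{\bar\omega(0)})<0$. The proofs of Lemmas~\ref{lem:ballot} and~\ref{lem:L2} in the regular case apply with $(\omega,\alpha,d,\dd x)$ replaced by $(\bar\omega,1,\kappa,\zeta)$, since they use Lebesgue measure only through the upper bound on the volume of balls. The truncated martingale is therefore bounded in $L^2$. It is smaller than the martingale of the statement, and the difference has mean $(1-U(\beta))\zeta(\R^d)$. This tends to $0$ as $\beta\to\infty$, uniformly in $n$.
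\end{proof}

\begin{lemma}\label{lem:count}
Let $s\ge0$ satisfy $sv(s)<\log m(s)$, and let $\eps,p_0>0$. Let $A_n$ be a measurable random subset of $\R^d$, independent of $\cF_n$, with $\P(x\in A_n)\ge p_0$ for all $x$. Set
\[
G_n=\{x\in Q\cap A_n:\ |\Omega_n(x)-nv(s)|+O_n(x,1)\le\eps n\}.
\]
For large $n$, with probability at least $c$, we have $b^{dn}|G_n|\ge c\,m(s)^ne^{-s(v(s)+\eps)n}$.
\end{lemma}

\begin{proof}
Let $Z_n=b^{dn}m(s)^{-n}\int_{G_n}e^{s\Omega_n(x)}\dd x$. By the law of large numbers for $P_s$ and \eqref{eq:osc}, $\liminf_n\E Z_n\ge p_0$. By Lemma~\ref{lem:UI}, $(Z_n)$ is uniformly integrable. Hence $\P(Z_n\ge c)\ge c$ for large $n$. It remains to use $\Omega_n\le(v(s)+\eps)n$ on $G_n$.
\end{proof}

\begin{proposition}\label{prop:low}
For a stationary realization of the form \eqref{eq:mixture}, we have $\nu_0(\R^d\times(0,\alpha))=0$ a.s.
\end{proposition}

\begin{proof}
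Otherwise there are $s_0\in(0,\alpha)$ and $\eps_0>0$ such that the sets
\[
A_n=\{x:\ \nu_n(B(b^nx,1)\times(0,s_0])\ge\eps_0\}
\]
satisfy the hypothesis of Lemma~\ref{lem:count}. Let $s$ minimize $m$ on $[0,s_0]$. Then $m(s)>1$. Considering the cases $s=0$, $0<s<s_0$ and $s=s_0$, we find $sv(s)=\min(0,s_0v(s))\le0$. So the lemma applies to $s$.

If $x\in G_n$, then $\Omega_n\ge(v(s)-\eps)n$ on $B(x,b^{-n})$. Therefore
\begin{align*}
\Lambda_0\big(B(x,b^{-n})\times(0,\infty)\big)
&\ge\Lambda_n\big(B(b^nx,1)\times((\eps-v(s))_+n,\infty)\big)\\
&\ge\frac{\eps_0}{s_0}\,e^{-s_0(\eps-v(s))_+n}\ \ge\ \frac{\eps_0}{s_0}\,e^{(sv(s)-s_0\eps)n}.
\end{align*}
Integrate over $x\in G_n$. For large $n$, with probability at least $c$,
\[
\Lambda_0\big((Q+B(0,1))\times(0,\infty)\big)\ge c\,m(s)^ne^{-2s_0\eps n}.
\]
For small $\eps$ the right-hand side tends to infinity. This contradicts $\Lambda_0\in\mathfrak M$.
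\end{proof}

\subsection{Necessity: the Poisson structure}\label{sec:end}

Consider a stationary solution of \eqref{eq:E} or \eqref{eq:M}, with its stationary realization $(E_n)$ or $(M_n)$ and the $\sigma$-fields $\cH_n$ that it generates with the layers.

\begin{lemma}\label{lem:indep}
Under the conditional law given $\cG$, the restrictions of $E_0$ (or $M_0$) to disjoint Borel sets of locations are independent.
\end{lemma}

\begin{proof}
Let $F,F'$ be $[0,1]$-valued functions of the restrictions to two compact sets $A,A'$ at distance $\delta>0$, and let $n<N$. Given $\cF_n\vee\cH_N$, the variables $F$ and $F'$ are functions of the independent layers $\omega_j$, $n\le j<N$, restricted to $b^jA$ and to $b^jA'$ respectively. In $F'$, replace these layers one at a time by independent copies. For large $n$ this gives
\[
\big|\mathrm{Cov}(F,F'\mid\cF_n\vee\cH_N)\big|\le\sum_{j\ge n}\mix(b^j\delta).
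\]
As $N\to\infty$, the $\sigma$-fields $\cF_n\vee\cH_N$ decrease to $\cF_n\vee\cT$ up to null sets, because $\cF_n$ is independent of $\cH_n$. As $n\to\infty$, the $\sigma$-fields $\cF_n\vee\cT$ increase to $\cG$. By martingale convergence, $\mathrm{Cov}(F,F'\mid\cG)=0$.

Applying this to countably many $F,F'$, we find that a.s., under the conditional law, the restrictions to any two disjoint finite unions of closed rational cubes are independent. This extends to disjoint compact sets, then to disjoint Borel sets by inner regularity, and to finitely many sets by induction.
\end{proof}

We recall the structure of completely random measures, see \cite{Kin} and \cite[Chapter 12]{Kal}.

\begin{alttheorem}\label{thm:Kin}
Suppose that the restrictions of $\xi$ to disjoint Borel sets of locations are independent.
\begin{enumerate}
\item[(a)] If $\xi$ is an a.s.\ diffuse Radon measure on $\R^d$, then it is deterministic.
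\item[(b)] If $\xi$ is a locally finite simple point process on $\R^d$, then its intensity is locally finite.
\item[(c)] If $\xi$ is a marked point process with $\sigma$-finite intensity, with at most one point at each location and a.s.\ none at any fixed location, then it is a Poisson process.
\end{enumerate}
\end{alttheorem}

Associate with $E_n$ the marked point process $\Xi_n$ of triples $(x,h,D)$ such that the restriction of $E_n$ to $\{x\}\times\R$ is $\delta_x\otimes\tau_hD$, with $D\in\mathfrak P^*$. For $M_n$, let $\Xi_n$ consist of the pairs $(x,\log M_n(\{x\}))$, where $x$ runs over the atoms of $M_n$; here there is no decoration. Define
\[
\Lambda_n=\E(\Xi_n\mid\cG)=\E\big(\Xi_n\mid\cT\vee\sigma(\omega_j,\,j\ge n)\big).
\]
The two expressions agree because $\cF_n$ is independent of $\cH_n$.

For a Borel set $\mathfrak B$ of decorations, put $\Lambda_n^{\mathfrak B}=\Lambda_n(\cdot\times\mathfrak B)$. By Lemma~\ref{lem:indep} and Theorem~\ref{thm:Kin}(b), applied to the locations of the points above a given height, $\Lambda_n^{\mathfrak B}$ belongs to $\mathfrak M$. As the layers are $\cG$-measurable, $(\Lambda_n^{\mathfrak B})$ is an endogenous realization. It is stationary, since the second expression for $\Lambda_n$ commutes with translations and with the shift of the index. By Propositions~\ref{prop:exp} and~\ref{prop:low},
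\begin{equation}\label{eq:LambdaB}
\Lambda^{\mathfrak B}_0(\dd x,\dd h)=\int_{s\ge\alpha}\nu_0^{\mathfrak B}(\dd x,\dd s)\,e^{-sh}\,\dd h.
\end{equation}
In particular, the total mass of $\Lambda_0$ over any one location is either $0$ or $\infty$. It is at most $1$, so it is $0$. By Theorem~\ref{thm:Kin}(c), \emph{given $\cG$, the process $\Xi_0$ is Poisson with intensity $\Lambda_0$.}

\begin{lemma}\label{lem:criterion}
Let $\alpha<\infty$, with $\alpha<1$ in the case of \eqref{eq:M}. Suppose that, almost surely,
\begin{equation}\label{eq:drift}
\limsup_{n\to\infty}\Omega_n(x)/n\le v(\alpha)
\end{equation}
at the location of every atom of $E_0$, respectively for $M_0$-a.e.\ $x$. Then the solution is standard.
\end{lemma}

\begin{proof}
The set of locations where \eqref{eq:drift} fails is determined by $\cG$ and carries no point of $\Xi_0$. So it is $\Lambda_0$-null. By Proposition~\ref{prop:exp}, only $s=\alpha$ contributes to \eqref{eq:LambdaB}. By \eqref{eq:nu} and Proposition~\ref{prop:unique},
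\[
\Lambda_0^{\mathfrak B}=Y(\mathfrak B)\,\mu\otimes e^{-\alpha h}\dd h,
\]
with $Y(\mathfrak B)$ finite and $\cT$-measurable. Let $\mathfrak B$ run through a countable generating algebra. We find that $\Lambda_0$ has the form \eqref{eq:standard}, with $Y$ independent of $\mu$. This settles \eqref{eq:E}, and identifies the atomic part of a solution of \eqref{eq:M}.

Let $M_n^{\mathrm d}$ be the diffuse part of $M_n$. By Lemma~\ref{lem:indep} and Theorem~\ref{thm:Kin}(a), $M_0^{\mathrm d}$ is $\cG$-measurable. So $(M_n^{\mathrm d}\otimes e^{-h}\dd h)$ is an endogenous realization with the single exponent $s=1$. Since $v(1)>v(\alpha)$, it vanishes by Proposition~\ref{prop:exp}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:E} and \ref{thm:M}]
Existence and sufficiency are given by Corollary~\ref{cor:suff}. If $\alpha=\infty$, then \eqref{eq:LambdaB} gives $\Lambda_0=0$, hence $E_0=0$. If $\alpha>1$, then Proposition~\ref{prop:low}, applied to $(M_n\otimes e^{-h}\dd h)$, gives $M_0=0$. The case $\alpha=1$ of Theorem~\ref{thm:M} is Proposition~\ref{prop:unique}. In the remaining cases $v(\alpha)=0$. Then \eqref{eq:drift} holds at every point by Lemma~\ref{lem:max}, and Lemma~\ref{lem:criterion} applies.
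\end{proof}

\section{Proof of Theorem \ref{thm:reg}}

\subsection{Theorem \ref{thm:reg}: The moment criterion}

We work with the realization of Section~\ref{sec:end}, and write $X_n$ for the set function $X$ attached to its $n$-th term.

\begin{proof}[Proof of Theorem \ref{thm:reg}(i)]
Assume \eqref{eq:moments}. Fix $u>v(\alpha)$ and let $A_n=\{x\in Q:\Omega_n(x)>un\}$. Choose $\delta>0$ with $m(\alpha+\delta)<e^{\delta u}$, and then $p\in(0,\alpha)$ with $m(p+\delta)<e^{\delta u}$. The set function $X^p$ is subadditive; for measures this uses $p<1$. Cover $Q$ by $Cb^{dn}$ balls of radius $b^{-n}$. By the independence of $X_n$ and $\cF_n$, and by \eqref{eq:osc},
\begin{align*}
\E\big(X_0(A_n)^p\big)&\le Cb^{dn}\,\E\big(e^{p(\Omega_n(0)+O_n(1))};\ \Omega_n(0)+O_n(1)>un\big)\,\E\big(X(B(0,1))^p\big)\\
&\le C\big(m(p+\delta)e^{-\delta u}\big)^n.
\end{align*}
Thus $X_0(A_n)$ a.s.\ decays exponentially, and $X_0(\limsup_nA_n)=0$. This proves \eqref{eq:drift}, so the solution is standard by Lemma~\ref{lem:criterion}.

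Conversely, for an ergodic standard solution we may take $Y$ deterministic. Then $X(Q)$ has the law of a constant times $\mu(Q)^{1/\alpha}\xi$, where $\xi$ is independent of $\mu$ and is a Fr\'echet or a positive stable variable of index $\alpha$. So \eqref{eq:moments} follows from Proposition~\ref{prop:chaos}(c).

Finally, suppose that the restrictions of the solution to sets at distance larger than $R$ are independent. Let $s\in(0,\alpha)$, so that $v(s)<0$ and $m(s)>1$, and let $0<\eps<|v(s)|$. Apply Lemma~\ref{lem:count} with $A_n=\R^d$. With probability at least $c$, the set $G_n$ contains at least $ce^{s(|v(s)|-\eps)n}$ points $x_i$ at mutual distances larger than $(R+2)b^{-n}$. Given $\cF_n$, the variables $X_n(B(b^nx_i,1))$ are i.i.d. If one of them exceeds $e^{(|v(s)|+2\eps)n}$, then $X_0(Q+B(0,1))\ge e^{\eps n}$. The probability of the latter event tends to $0$. Hence, for large $n$,
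\[
\P\big(X(B(0,1))>e^{(|v(s)|+2\eps)n}\big)\le Ce^{-s(|v(s)|-\eps)n}.
\]
Taking $s$ close to $\alpha$ and then $\eps$ small gives \eqref{eq:moments}.
\end{proof}

\subsection{Theorem \ref{thm:reg}: Non-standard solutions}

We replace Lebesgue measure by a singular, stationary, self-similar random measure. It is built from a scale-invariant Poisson process, in the spirit of \cite{OV}.

\begin{proof}[Proof of Theorem \ref{thm:reg}(ii)]
Fix $p\in(0,\alpha)$. Since $v(\alpha)<0$, there is $\kappa\in(0,d)$ with $\alpha v(\alpha)<(\kappa-d)\log b$. For $s>\alpha$, define $a$ by $b^{d-a}=m(s)$. Then $a\to d$ as $s\downarrow\alpha$. We choose $s$ so close to $\alpha$ that $a>d$, that \eqref{eq:subcritical} holds, that $s<1$ in the case of \eqref{eq:M}, and that
\begin{equation}\label{eq:q}
q:=\frac ps<\frac{d-\kappa}{a-\kappa}.
\end{equation}

Let $\zeta$ be the natural probability measure on a self-similar Cantor set of dimension $\kappa$. Thus $\zeta(B(x,r))\le Cr^\kappa$, and for $r\le1$ the $r$-neighbourhood of its support has volume at most $Cr^{d-\kappa}$. Let $(x_i,r_i)$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $r^{-d-1}\dd x\,\dd r$, independent of the layers, and set
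\[
\Sigma(A)=\sum_ir_i^a\,\zeta\Big(\frac{A-x_i}{r_i}\Big).
\]
The terms with $r_i\le1$ contribute a mean mass $\int_0^1r^{a-d-1}\dd r<\infty$ to $Q$. A term of size $r>1$ charges $Q$ only if $x_i$ lies in a set of volume at most $Cr^\kappa$, and then contributes at most $Cr^{a-\kappa}$. Since $q<1$, \eqref{eq:q} gives
\[
\E\big(\Sigma(Q)^q\big)\le C+C\int_1^\infty r^{\kappa-d-1+q(a-\kappa)}\,\dd r<\infty.
\]
So $\Sigma$ is a stationary Radon measure. The Poisson intensity is invariant under $(x,r)\mapsto(bx,br)$. Hence $\Sigma_n(A)=b^{an}\Sigma(b^{-n}A)$ has the same law as $\Sigma$.

Let $\nu$ be the a.s.\ vague limit of the martingale $b^{an}e^{s\Omega_n(x)}\Sigma(\dd x)$. Lemma~\ref{lem:UI}, applied to each term of $\Sigma$, shows that $\E(\nu\mid\Sigma)=\Sigma$. So $\nu$ is not a.s.\ zero, and $\E(\nu(Q)^q)<\infty$ by Jensen's inequality. Let $\nu_n$ be built in the same way from $\Sigma_n$ and $(\omega_{n+j})_{j\ge0}$. As in Proposition~\ref{prop:chaos}(a),
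\[
\nu_n=s\omega_n\star\nu_{n+1}.
\]
With $\cH_n=\sigma(\Sigma;\,\omega_j,\,j\ge n)$, this realization is endogenous. It follows that $\nu$ is diffuse. Indeed, the points $(x,s^{-1}\log\nu_n(\{x\}))$, for $x$ an atom of $\nu_n$, form an endogenous realization made of point measures, and such a realization is empty by \eqref{eq:mixture}.

Given $\nu$, let $(y_i,h_i)$ be a Poisson process with intensity $\nu(\dd x)e^{-sh}\dd h$, and put
\[
E=\sum_i\delta_{(y_i,h_i)},\qquad\text{respectively}\qquad M=\sum_ie^{h_i}\delta_{y_i}.
\]
As in Corollary~\ref{cor:suff}, this is a stationary solution. The measure $\nu$ is a factor of a product of mixing systems, so it is mixing. The solution inherits this property, because its Laplace functional is a Laplace functional of $\nu$. The variable $X(Q)$ has the law of $\nu(Q)^{1/s}$ times an independent Fr\'echet or stable variable of index $s$, so $\E(X(Q)^p)<\infty$.

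Finally, the locations $y_i$ are distinct, and $\sum_{x\in Q}X(\{x\})^s=\infty$ a.s.\ on the event $\{\nu(Q)>0\}$. For a standard solution this sum is a.s.\ finite, since $s>\alpha$. So the solution is not standard.
\end{proof}

\begin{remark}\label{rem:allb}
Let $k$ be a smooth, compactly supported covariance function with $k(0)=1$. Let $\Phi_t(x)$ be the centred Gaussian field with
\[
\E\big(\Phi_t(x)\Phi_{t'}(z)\big)=\int_0^{t\wedge t'}k(e^u(x-z))\,\dd u.
\]
Fix $\alpha\in(0,1)$ and $0<\gamma^2<2d$. For $b=e^t$, take $\omega=\alpha^{-1}\big(\gamma\Phi_t-(d+\gamma^2/2)t\big)$. The parameters $\kappa,s,a$ above can be chosen independently of $t$, and $\nu$ is the limit of a single martingale in continuous time. The resulting measure $M$ therefore solves \eqref{eq:M} for every $b>1$. It is mixing and is not standard, which disproves case (3) of the conjecture of \cite{RSV} in its original setting.
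\end{remark}

\end{document}
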